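\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}

\title{Simple modules of cyclotomic Hecke algebras\\ of type $G(r,p,n)$: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Genet and Jacon which parametrizes the simple modules of the complex Hecke algebras of type $G(r,p,n)$ at roots of unity. The passage from Ariki--Koike algebras rests on the dimension of one endomorphism algebra, and does not use the multiplicity-one theorem of Clifford theory.
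\end{abstract}

\section{Introduction}

Let $r=p\delta$ and $n$ be positive integers. The reflection group $G(r,p,n)$ is a normal subgroup of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$, with cyclic quotient of order $p$. Its Hecke algebra $H'$, introduced in \cite{ariki,BM}, is likewise the degree zero part of an Ariki--Koike algebra $H$ graded by $\mathbb Z/p\mathbb Z$.

The simple $H'$-modules were found by Ariki \cite{ariki} in the semi-simple case. At roots of unity, Jacon \cite{jacon} showed that the multipartitions of Foda, Leclerc, Okado, Thibon and Welsh \cite{FLOTW} index a unitriangular part of the decomposition matrix of $H$. Genet and Jacon \cite[Theorem 3.1]{GJ} deduced the corresponding theorem for $H'$, building on \cite{geck,genet}. Their result was extended in \cite{CJ}, and an analogue for finite groups is \cite[Theorem 2.5]{denoncin}. Other descriptions of the simple $H'$-modules use crystals \cite{hu} or skew cellular bases \cite{HMR}.

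The versions of this deduction that we know all start from the Clifford theory of a cyclic grading: restrictions of simple modules are multiplicity-free, and the lengths of two corresponding orbits have product $p$. In \cite[Lemma 2.2]{GJ} this is obtained from induced modules, their graded endomorphism rings, and an intertwining operator on each simple module.

The purpose of this paper is to prove the theorem without that step. Let $D$ be a simple $H$-module which is fixed by exactly $s$ of the $p$ twists defined by the grading. Then $\dim\End_{H'}(D)=s$. On the other hand, the Specht module attached to $D$ splits over $H'$ into $s$ conjugate summands, and their reductions cut the class of $\res D$ into $s$ nonzero pieces. The dimension forces these pieces to be simple and distinct, and this gives the theorem. Multiplicity one comes out as a consequence, and the same count gives Ariki's semi-simple classification. We also dispense with the Kleshchev labels, and with the combinatorial check that FLOTW multipartitions are stable under the twists \cite[Proposition 2.9]{GJ}.

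We quote no lemma of \cite{GJ} and no result of Clifford theory. Apart from the construction of $H'$ and of the decomposition maps, we assume only results on Ariki--Koike algebras, all of which are assumed in \cite{GJ} too. They are the seminormal form, the Dipper--Mathas reduction, and Jacon's theorem with its $a$-function.

Several ideas below are borrowed. Restricting the triangular relation, and using the conjugacy of the summands, is the plan of \cite{genet,GJ}. Propositions \ref{AB} and \ref{equiv} are in substance in \cite{GJ}, and the uniqueness argument in the second is standard. Lemma \ref{count} combines Clifford's semi-simplicity argument with the module form of a classical inner product formula (compare \cite[Chapter 6]{isaacs}). Two bounds on a length are also compared in the proof of \cite[Lemma 2.2]{GJ}. What changes here is that the decomposition map itself supplies the lower bound, so that one count replaces both that lemma and the subsequent matching of orbits.

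\section{Cyclotomic Hecke algebras, restriction}

\subsection{The algebras}

Put $\eta_k:=\exp(2i\pi/k)$. Let $A:=\mathbb C[\mathbf y_1^{\pm1},\dots,\mathbf y_\delta^{\pm1},\mathbf v^{\pm1}]$, and let $K$ be its field of fractions. The Ariki--Koike algebra $\mathcal H$ is the $A$-algebra generated by $T_1,\dots,T_n$, subject to the braid relations of type $B_n$ (with $T_1T_2T_1T_2=T_2T_1T_2T_1$) and to
$$\prod_{k=1}^{\delta}(T_1^p-\mathbf y_k^p)=0,\qquad (T_i-\mathbf v)(T_i+1)=0\quad(2\le i\le n).$$
Its parameters are thus $\mathbf v$ and the $\mathbf Q_{j,k}:=\eta_p^j\mathbf y_k$, for $(j,k)\in\mathbb Z/p\mathbb Z\times[1,\delta]$.

Let $\sigma$ be the automorphism of $\mathcal H$ which multiplies $T_1$ by $\eta_p$ and fixes the other generators. Its fixed subalgebra $\mathcal H'$ is the Hecke algebra of type $G(r,p,n)$ with parameters $\mathbf v$ and $\mathbf x_k=\mathbf y_k^p$, and both algebras are free of finite rank over $A$ \cite{AK,ariki}. As $T_1$ is a unit, the eigenspace decomposition of $\sigma$ reads
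$$\mathcal H=\bigoplus_{j=0}^{p-1}T_1^j\,\mathcal H'.$$
Moreover $T_1^p\in\mathcal H'$, and $g:x\mapsto T_1^{-1}xT_1$ is an automorphism of $\mathcal H'$.

Extending scalars to $K$ gives algebras $\mathbf H\supset\mathbf H'$. Specializing along a homomorphism of $\mathbb C$-algebras $\theta:A\to\mathbb C$ gives algebras $H\supset H'$. The algebra $\mathbf H$ is split semi-simple \cite{AK,arikiss}.

\subsection{A counting lemma}

Let $(\mathfrak H,\mathfrak H')$ be either $(\mathbf H,\mathbf H')$ or $(H,H')$, and let $F$ be the ground field. In both cases the simple $\mathfrak H$-modules are absolutely simple. We write $\res$ for restriction to $\mathfrak H'$, and ${}^\varphi V$ for the module $V$ on which $x$ acts as $\varphi(x)$. If $U$ is an $\mathfrak H'$-submodule of an $\mathfrak H$-module, then so is $T_1U$, and multiplication by $T_1$ gives
\begin{equation}\label{conj}
{}^gU\simeq T_1U.
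\end{equation}
The group $\mathbb Z/p\mathbb Z$ acts on $\Irr(\mathfrak H)$ by twisting by powers of $\sigma$. This does not change restrictions.

\begin{lem}\label{count}
\begin{enumerate}
\item[(a)] Every simple $\mathfrak H$-module has a semi-simple restriction. Every simple $\mathfrak H'$-module occurs in the restrictions of the modules of exactly one orbit of $\Irr(\mathfrak H)$.
\item[(b)] Let $V\in\Irr(\mathfrak H)$ have a stabilizer of order $s$. If $[\res V]=[X_0]+\dots+[X_{s-1}]$ in the Grothendieck group, with nonzero modules $X_i$, then the $X_i$ are absolutely simple and pairwise non-isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V,V'\in\Irr(\mathfrak H)$. The operator $\phi\mapsto T_1\phi T_1^{-1}$ on $\Hom_{\mathfrak H'}(V,V')$ has trivial $p$-th power, because $T_1^p\in\mathfrak H'$. Its $\eta_p^j$-eigenspace is defined by $T_1\phi=\phi\,\sigma^j(T_1)$, so it equals $\Hom_{\mathfrak H}({}^{\sigma^j}V,V')$. By Schur's lemma,
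\begin{equation}\label{hom}
\dim_F\Hom_{\mathfrak H'}(V,V')=\#\{j\in\mathbb Z/p\mathbb Z\mid{}^{\sigma^j}V\simeq V'\}.
\end{equation}

(a) If $U$ is a simple submodule of $\res V$, then $V=\sum_jT_1^jU$, so $\res V$ is semi-simple by \eqref{conj}. A simple $\mathfrak H'$-module is a composition factor of $\mathfrak H'\subset\res\mathfrak H$, hence of some $\res V$. The orbit of $V$ is unique by \eqref{hom}.

(b) Write $\res V\simeq\bigoplus_NN^{\oplus c_N}$, with $N$ running over $\Irr(\mathfrak H')$. Comparing lengths and using \eqref{hom}, we get
$$s\ \le\ \sum_Nc_N\ \le\ \sum_Nc_N^2\dim_F\End_{\mathfrak H'}(N)\ =\ s.$$
So each $X_i$ has length one, and each $N$ which occurs has $c_N=1$ and $\End_{\mathfrak H'}(N)=F$.
\end{proof}

\subsection{The semi-simple case}

Let $\Pi^r_n$ be the set of $r$-partitions $\lambda=(\lambda_{j,k})$ of $n$, with components indexed like the parameters. By \cite{AK}, the simple $\mathbf H$-modules are the Specht modules $S(\lambda)$, $\lambda\in\Pi_n^r$, and they have the following seminormal form. A basis of $S(\lambda)$ is given by the standard $\lambda$-tableaux $\mathbb T$. If $i$ lies in row $\alpha$ and column $\beta$ of the component $(j,k)$ of $\mathbb T$, put $c_i(\mathbb T):=\mathbf Q_{j,k}\mathbf v^{\beta-\alpha}$. Then $T_1\mathbb T=c_1(\mathbb T)\mathbb T$. For $i\geq2$, the vector $T_i\mathbb T$ is a combination of $\mathbb T$ and of the tableau obtained by exchanging $i-1$ and $i$ (read as $0$ if it is not standard). The two coefficients depend only on $c_{i-1}(\mathbb T)/c_i(\mathbb T)$.

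Let $\varpi$ move each component $(j,k)$ of a multipartition or a tableau to the position $(j+1,k)$. This multiplies every $c_i$ by $\eta_p$. So the operator $h:\mathbb T\mapsto\varpi\mathbb T$ on $\bigoplus_\lambda S(\lambda)$ commutes with $T_2,\dots,T_n$ and satisfies $T_1h=\eta_phT_1$. It follows that $h$ commutes with $\mathbf H'$ and that
\begin{equation}\label{twist}
{}^\sigma S(\lambda)\simeq S(\varpi\lambda).
\end{equation}
Let $o_\lambda$ be the length of the $\varpi$-orbit of $\lambda$, and put $s_\lambda:=p/o_\lambda$. For $i\in\mathbb Z/s_\lambda\mathbb Z$, define
$$S(\lambda,i):=S(\lambda)\cap\Ker\big(h^{o_\lambda}-\eta_p^{o_\lambda i}\big).$$
We have $h^p=1$ and $T_1S(\lambda,i)=S(\lambda,i-1)$. With \eqref{conj}, this gives
\begin{equation}\label{split}
\res S(\lambda)=\bigoplus_iS(\lambda,i),\qquad{}^gS(\lambda,i)\simeq S(\lambda,i-1).
\end{equation}
Fix a set $\mathcal L$ of representatives of the $\varpi$-orbits in $\Pi_n^r$.

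\begin{prop}[\cite{ariki}]\label{generic}
The algebra $\mathbf H'$ is split. Its simple modules, without repetition, are the $S(\lambda,i)$ with $\lambda\in\mathcal L$ and $0\le i<s_\lambda$.
\end{prop}

\begin{proof}
The stabilizer of $S(\lambda)$ has order $s_\lambda$ by \eqref{twist}. The $s_\lambda$ summands in \eqref{split} are conjugate, hence nonzero. Apply Lemma \ref{count}.
\end{proof}

\subsection{The non semi-simple case}

\subsubsection{Decomposition maps}

Let $d:R_0(\mathbf H)\to R_0(H)$ and $d':R_0(\mathbf H')\to R_0(H')$ be the decomposition maps between Grothendieck groups \cite[Theorem 7.4.3]{GP}. They send the class of a module to the class of a module. On characters they act by applying $\theta$ to the values, which lie in $A$. In characteristic $0$ a class is determined by its character. Hence $d'\circ\res=\res\circ\,d$, the map $d$ commutes with twisting by $\sigma$, and $d'$ commutes with twisting by $g$.

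\subsubsection{Simple modules of Ariki--Koike algebras}

We adopt the hypothesis of \cite{GJ}; other parameters are treated in Remark \ref{other}. Let $e>1$, $f:=\gcd(e,p)$, $e=fe'$ and $p=fp'$. We assume that
$$v:=\theta(\mathbf v)=\eta_e,\qquad\theta(\mathbf y_k)=v^{v_k},$$
for integers $0\le v_1\le\dots\le v_\delta<e'$. Put $l:=f\delta$. For $t=u\delta+k$, with $0\le u<f$ and $1\le k\le\delta$, set
$$w_t:=v_k+ue',\qquad m^{(t)}:=w_t-\frac{te}{l}+e.$$

An $l$-partition $\mu=(\mu(1),\dots,\mu(l))$ is \emph{FLOTW} if it satisfies two conditions:
\begin{itemize}
\item $\mu(t)_i\ge\mu(t+1)_{i+w_{t+1}-w_t}$ for all $i\ge1$ and $1\le t\le l$, where $\mu(l+1):=\mu(1)$ and $w_{l+1}:=w_1+e$;
\item for each $c>0$, the integers $c-i+w_t$ with $\mu(t)_i=c$ miss some class modulo $e$.
\end{itemize}
The $a$-value $a_l(\mu)$ used in \cite[\S3.3]{jacon} and \cite{GJ} is the normalized negative valuation of a Schur element. By \cite[\S4]{CJ}, it equals
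$$\sum_{i\ge1}(i-1)\bar\mu_i-\sum_{t,t'=1}^l\ \sum_{(i,j)\in\mu(t)}\min\big\{0,\ \mu(t)_i-i+\mu(t')^*_j-j+1+m^{(t)}-m^{(t')}\big\}.$$
Here $\bar\mu$ is the partition formed by all the parts of $\mu$, and $*$ denotes the conjugate partition. We need only one feature of this formula, which is equally visible in the one recalled in \cite{GJ}: \emph{permuting components with equal $m^{(t)}$ does not change $a_l$}.

\begin{thm}[{\cite[Theorem 4.1]{jacon}}]\label{jac}
For the complex Ariki--Koike algebra of type $G(l,1,n')$ with parameters $v;v^{w_1},\dots,v^{w_l}$, the simple modules can be labelled by the FLOTW $l$-partitions $\mu$ of $n'$ so that the following holds. The simple module $\mu$ has multiplicity $1$ in the Specht module $\mu$, and it occurs in a Specht module $\nu\ne\mu$ only if $a_l(\nu)>a_l(\mu)$.
\end{thm}

\begin{thm}[{\cite[Proposition 4.11]{DM}}]\label{dm}
Suppose that the parameters $Q_{j,k}:=\theta(\mathbf Q_{j,k})$ are divided into classes $Q^b$, and that no quotient of parameters from different classes is a power of $v$. Then the decomposition matrix of $H$ is the direct sum, over all ways of writing $n=\sum_bn_b$ with $n_b\ge0$, of the tensor products of the decomposition matrices of the Ariki--Koike algebras of rank $n_b$ with parameters $v;Q^b$. The row $\lambda$ corresponds to the tuple obtained by sorting the components of $\lambda$ into these classes.
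\end{thm}

For $\lambda\in\Pi^r_n$ and $0\le b<p'$, let $\lambda^b$ be the $l$-partition with $\lambda^b(u\delta+k):=\lambda_{b+up',k}$. Put
$$a(\lambda):=\sum_ba_l(\lambda^b),\qquad\Lambda^1:=\{\lambda\in\Pi^r_n\mid\text{every $\lambda^b$ is FLOTW}\}.$$

\subsubsection{Preliminary results}

\begin{prop}\label{AB}
\begin{enumerate}
\item[(A)] We have $a(\varpi\lambda)=a(\lambda)$ for all $\lambda\in\Pi^r_n$.
\item[(B)] The simple $H$-modules can be labelled $D_\lambda$, $\lambda\in\Lambda^1$, so that $D_\lambda$ has multiplicity $1$ in $d[S(\lambda)]$, and occurs in $d[S(\mu)]$ with $\mu\ne\lambda$ only if $a(\mu)>a(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) We have $(\varpi\lambda)^{b+1}=\lambda^b$ for $b<p'-1$, and $(\varpi\lambda)^0$ is $\lambda^{p'-1}$ with the index $u$ shifted cyclically. But $m^{(u\delta+k)}=v_k-ke'/\delta+e$ does not depend on $u$.

(B) Since $\eta_p^{p'}=v^{e'}$, the parameters attached to $\lambda^b$ are $Q^b=\eta_p^b(v^{w_1},\dots,v^{w_l})$. For $0<b<p'$, the number $\eta_p^b$ is not a power of $v$, so Theorem \ref{dm} applies. Rescaling $T_1$ in each factor removes the scalar $\eta_p^b$. Now apply Theorem \ref{jac} to each factor and add the inequalities.
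\end{proof}

\begin{prop}\label{equiv}
If $\lambda\in\Lambda^1$, then $\varpi\lambda\in\Lambda^1$ and ${}^\sigma D_\lambda\simeq D_{\varpi\lambda}$.
\end{prop}

\begin{proof}
By (B), the label of a simple module $D$ is the unique $\mu$ of least $a$-value such that $D$ occurs in $d[S(\mu)]$. By \eqref{twist} and (A), twisting $D$ by $\sigma$ replaces this $\mu$ by $\varpi\mu$.
\end{proof}

By Lemma \ref{count}(a), each simple $H'$-module $N$ therefore occurs in $\res D_\lambda$ for exactly one $\lambda\in\Lambda^1\cap\mathcal L$. As in \cite{GJ}, we put $a(N):=a(\lambda)$ and $a(S(\mu,i)):=a(\mu)$. By (A), for every $\mu\in\Lambda^1$, all constituents of $\res D_\mu$ have $a$-value $a(\mu)$. By \eqref{conj}, we have $a({}^gN)=a(N)$.

\section{The parametrization of the simple $H'$-modules}

\begin{thm}[{\cite[Theorem 3.1]{GJ}}]\label{main}
For each simple $H'$-module $N$ there is a simple $\mathbf H'$-module $W_N$ such that $a(W_N)=a(N)$ and
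$$d'[W_N]=[N]+\sum_{a(L)<a(N)}d_{W_N,L}\,[L],$$
where $L$ runs over $\Irr(H')$. The map $N\mapsto W_N$ is a bijection from $\Irr(H')$ onto
$$\{S(\lambda,i)\mid\lambda\in\Lambda^1\cap\mathcal L,\ 0\le i<p/o_\lambda\}.$$
\end{thm}

\begin{proof}
Fix $\lambda\in\Lambda^1\cap\mathcal L$. By (B), $d[S(\lambda)]$ is $[D_\lambda]$ plus a sum of classes $[D_\mu]$ with $a(\mu)<a(\lambda)$. Restricting, and using \eqref{split}, we get
$$\sum_{i=0}^{s_\lambda-1}d'[S(\lambda,i)]=[\res D_\lambda]+\big(\text{simple modules of $a$-value $<a(\lambda)$}\big).$$
Let $X_i$ be the direct sum, with multiplicities, of the simple modules of $a$-value $a(\lambda)$ in $d'[S(\lambda,i)]$. All coefficients are non-negative, so the other terms of $d'[S(\lambda,i)]$ have smaller $a$-value. Moreover,
$$[X_0]+\dots+[X_{s_\lambda-1}]=[\res D_\lambda].$$
Twisting by $g$ commutes with $d'$ and preserves $a$-values, so ${}^gX_i\simeq X_{i-1}$ by \eqref{split}. Hence no $X_i$ is zero. By Proposition \ref{equiv}, the stabilizer of $D_\lambda$ has order $s_\lambda$. Lemma \ref{count}(b) now shows that the $X_i$ are the simple constituents of $\res D_\lambda$, each listed once.

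As $\lambda$ runs over $\Lambda^1\cap\mathcal L$, every simple $H'$-module thus appears exactly once as an $X_i$. Put $W_{X_i}:=S(\lambda,i)$. These modules are simple and pairwise non-isomorphic by Proposition \ref{generic}, and they have the required properties.
\end{proof}

\begin{rem}
The module $W_N$ is unique. Indeed, let $W_N=S(\lambda,i)$, and suppose that $N$ occurs in $d'[S(\mu,j)]$ with $\mu\in\mathcal L$. Then $D_\nu$ occurs in $d[S(\mu)]$ for some $\nu$ in the orbit of $\lambda$. By (A) and (B), either $a(\mu)>a(N)$ or $\mu=\nu$. In the second case $\mu=\lambda$, and then $j=i$ by the theorem.
\end{rem}

\begin{rem}\label{other}
The proofs of Proposition \ref{equiv} and Theorem \ref{main} use nothing about $\theta$, $a$ and $\Lambda^1$ except (A) and (B). This covers two further cases.

First, let $v=\eta_e$ and let the $\theta(\mathbf y_k)$ be arbitrary. We may multiply them by $p$-th roots of unity without changing $H'$. So we may assume that $\theta(\mathbf y_k)=z_kv^{v_k}$, where $0\le v_k<e'$ and $z_k$ lies in a fixed set of representatives of $\mathbb C^\times/\langle v,\eta_p\rangle$. Group the indices $k$ according to $z_k$, and order each group by increasing $v_k$. Define $a$ as the sum over the groups, and impose the FLOTW conditions in each group. Since $\varpi$ preserves the groups, Proposition \ref{AB} holds with the same proof.

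Secondly, suppose that $v$ is not a root of unity and that $\theta(\mathbf y_k)=v^{v_k}$. There are then $p$ classes of parameters, which are proportional and are permuted cyclically by $\varpi$. For each class, the Kleshchev multipartitions label the simple modules \cite{arikikl}, and the decomposition matrix is unitriangular for the dominance order \cite{DJM}. In the conventions of these papers, take for $a_l$ any function on $\delta$-partitions which is strictly increasing for this order. Then (A) and (B) hold, with tuples of Kleshchev multipartitions in place of $\Lambda^1$. This gives the variant mentioned in the closing remark of \cite{GJ}.
\end{rem}

\end{document}
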